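# Double prompt $J/\psi$ hadroproduction in the parton Reggeization approach: high-energy resummation of the color-singlet channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-energy resummation of double prompt $J/\psi$ hadroproduction has so far covered only the channels with $t$-channel gluon exchange at leading order. We extend it, at leading-logarithmic accuracy and for single-Reggeon exchange, to the channels in which one or both charm pairs are in the color-singlet ${}^3S_1$ state. We reduce the required vertex, for arbitrary virtualities of both Reggeized gluons, to three short polarized amplitudes and prove that the resummed cross sections are finite without cuts or subtractions. For forward-backward symmetric acceptances, we obtain an asymptotically sharp lower bound on the double-singlet contribution. We also show that the infrared pole which violates nonrelativistic-QCD factorization in double $P$-wave channels is power suppressed at large rapidity separation. All results are analytic.

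---

The production of $J/\psi$ pairs tests the factorization formalism of nonrelativistic QCD (NRQCD) [1] twice in one event, and it is a standard probe of double parton scattering (DPS). At large invariant mass $m_{\psi\psi}$ and large rapidity separation $|Y|$, the CMS and ATLAS data [2] exceed the predictions for single parton scattering. The excess can be assigned to DPS only to the extent that these predictions are complete.

At fixed order, the full NRQCD result is known at leading order (LO) [3] and the color-singlet channel at next-to-leading order (NLO) [4]. He, Kniehl, Nefedov, and Saleev [5] combined the parton Reggeization approach (PRA), based on Lipatov's effective action [6], with Balitsky-Fadin-Kuraev-Lipatov (BFKL) resummation [7] of the leading logarithms (LLs) $(\alpha_sY)^n$. They sorted the channels by the order at which $t$-channel gluon exchange first appears:

- LT (at LO): both pairs are in one of the states ${}^1S_0^{[8]}$, ${}^3S_1^{[8]}$, ${}^3P_J^{[1,8]}$.
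- NLT (at NLO): exactly one pair is in the state ${}^3S_1^{[1]}$.
- NNLT (at next-to-NLO): both pairs are in the state ${}^3S_1^{[1]}$.

Only the LT category was resummed. Since then, NLO impact factors with an on-shell incoming gluon have been obtained for ${}^1S_0^{[1,8]}$ and ${}^3S_1^{[8]}$ [8], but not for ${}^3S_1^{[1]}$ or the $P$ waves.

Reference [5] names two obstacles to a DPS extraction. One is the NLT category, which adds 45% to direct production in the highest CMS $|Y|$ bin even before resummation. The other is the uncanceled infrared pole of the double $P$-wave channels [9], whose importance was left open.

In this Letter, we address both. The closest earlier work on the first is as follows. The unpolarized squared amplitude for $RR\to c\bar c({}^3S_1^{[1]})g$, with $R$ a Reggeized gluon, was given as a very long expression in Eq. (38) of Ref. [10]. Its limit with one on-shell gluon served as a BFKL vertex for $J/\psi$ plus jet production in Ref. [11]. The NNLT category was studied at fixed order and with collinear gluons in Ref. [12]. To our knowledge, neither the NLT nor the NNLT category has been resummed. As in Ref. [5], we take NRQCD factorization, the PRA, and LL multi-Regge factorization as our framework.

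We write $v^\pm=v^0\pm v^3$ and represent transverse vectors by complex numbers, with a bar for complex conjugation. Consider the fusion of two Reggeons with four-momenta $k_{1,2}$, where $k_1^-=k_2^+=0$. Their transverse momenta are $k$ and $q$, their virtualities are $t_1=|k|^2$ and $t_2=|q|^2$, and their polarization vectors are the transverse unit vectors $a=k/|k|$ and $b=q/|q|$. The $c\bar c$ pair has mass $M=2m_c$, four-momentum $P$, transverse momentum $p$, and rapidity $y$. For the Fock state $m$, we define

$$
H_m=\overline{|\mathcal A_m|^2}/s^2,\qquad s=k_1^+k_2^-. \tag{1}
$$

This includes the long-distance matrix element (LDME), summed over feed-down sources with their branching fractions. For the LT states, $H_m$ follows from Eqs. (27) and (28) of Ref. [10] and is a bounded function.

Let $\Phi$ be the unintegrated gluon density, $\sqrt S$ the collision energy, and $x_\psi=(M^2+|p|^2)^{1/2}e^y/\sqrt S$. The hadronic impact factors of the LT states are

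$$
F_m(q;p,y)=\int\frac{d^2k}{\pi}\,\Phi(x_\psi,t_1)\,\delta^{(2)}(k+q-p)\,H_m. \tag{2}
$$

The state ${}^3S_1^{[1]}$, which we label $\psi$, is accompanied by a gluon with four-momentum $\ell$ and transverse momentum $l=k+q-p$. With $z=P^+/k_1^+$ and $x=1-z$, the rapidity measure of this gluon is $dz/(zx)$, so that

$$
F_\psi(q;p,y)=\frac1{16\pi^3}\int_{x_\psi}^1\frac{dz}{zx}\int\frac{d^2k}{\pi}\,\Phi(x_\psi/z,t_1)\,H_\psi. \tag{3}
$$

For two clusters far apart in rapidity, with amplitudes $\mathcal A_{1,2}$ and invariants $s_{1,2}$ defined as in Eq. (1), one-Reggeon exchange gives the amplitude $2s\mathcal A_1\mathcal A_2/(s_1s_2)$. Its color-averaged square is $32s^2H_mH_n$. The flux factor and the integrals over the initial momentum fractions supply $(2\pi)^4/s^2$, and each pair has the measure $dy\,d^2p/(16\pi^3)$. Inserting the BFKL Green function, we have, for $Y=y_1-y_2>0$,

$$
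\frac{d\sigma_{mn}}{dy_1d^2p_1\,dy_2d^2p_2}=\frac2{\pi^2}\int d^2q\,d^2q'\,F_m(q;p_1,y_1)\,G(q,q',Y)\,F_n(-q';p_2,-y_2), \tag{4}
$$

$$
G=\sum_{j\in\mathbb Z}\int\frac{d\nu}{2\pi^2}\,\frac{|q/q'|^{2i\nu}}{|q||q'|}\,e^{ij(\arg q-\arg q')}\,e^{\bar\alpha_s\chi(j,\nu)Y}. \tag{5}
$$

Here $\bar\alpha_s=3\alpha_s/\pi$ is fixed and $\chi=2\psi(1)-2\,\mathrm{Re}\,\psi[(1+|j|)/2+i\nu]\le4\ln2$, with $\psi$ the digamma function. We let the scales in each impact factor depend only on its own kinematics, which is permissible at LL accuracy. As a normalization check, the $RR\to g$ vertex $H_g=3\pi\alpha_s/(2|p|^2)$ turns Eq. (4) into the Mueller-Navelet cross section [13].

We first derive $H_\psi$. Color and charge conjugation require all three gluons to attach to the quark line, so no three-gluon or induced vertices occur. The six diagrams share the color factor $d^{abc}/(4\sqrt3)$ and otherwise form a QED amplitude.

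Take all momenta incoming, $k_3=-\ell$, with polarization vectors $e_i$. Define $r_i=P-k_i$, $D_i=-k_i\cdot r_i$, and $\phi_i=\frac12[\not k_i,\not e_i]$. By the Dirac equation, the QED amplitude is

$$
\mathcal A_0=\sum_{\rm perm}\frac{\bar u_c\,(\phi_1+r_1\cdot e_1)\not e_2\,(\phi_3-r_3\cdot e_3)\,v_c}{D_1D_3}, \tag{6}
$$

where the sum runs over the six permutations of the labels. The Abelian Ward identity holds for arbitrary $k_i^2$, so we may replace

$$
e_i\to e_i+k_i\frac{r_i\cdot e_i}{D_i}=\frac{\mathcal F_ir_i}{D_i},\qquad \mathcal F_i^{\mu\nu}=k_i^\mu e_i^\nu-k_i^\nu e_i^\mu .
$$

This leaves $\phi_i$ unchanged and sets all $r_i\cdot e_i$ to zero. Hence

$$
\mathcal A_0=\frac1{D_1D_2D_3}\sum_{\rm perm}\bar u_c\,\phi_1\,(\gamma\cdot\mathcal F_2r_2)\,\phi_3\,v_c. \tag{7}
$$

Manifestly gauge-invariant forms of this amplitude are familiar for real photons [14]. Equation (7) holds off shell.

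We use the chiral representation. To a vector $w$ we assign the matrix $\hat w=\begin{pmatrix}w^+&\bar w\\ w&w^-\end{pmatrix}$ and its adjugate $\check w$. Then $\phi_i=\mathrm{diag}(f_i,-\tilde f_i)$ and $\widehat{\mathcal F_ir}=\frac12(f_i\hat r+\hat r\tilde f_i)$, where

$$
f_i=\tfrac12(\hat k_i\check e_i-\hat e_i\check k_i),\qquad \tilde f_i=\tfrac12(\check e_i\hat k_i-\check k_i\hat e_i).
$$

The spin-triplet projector is $-2m_c\not\epsilon^*(\not P/2+m_c)/\sqrt{8m_c^3}$. Only its mass term survives the trace. The two chiral blocks are related by taking the adjugate and reversing the order of the gluons, so they contribute equally. We find

$$
\mathcal A_0=\frac{\sqrt M\,\epsilon^*\cdot\mathcal J}{D_1D_2D_3},\qquad \hat{\mathcal J}=\sum_{\rm perm}f_1(f_2\hat r_2+\hat r_2\tilde f_2)\tilde f_3. \tag{8}
$$

Boost to $k_1^+=1$ and put $u=l/x$. The polarization of a Reggeon is parallel to its transverse momentum, so that momentum drops out of $\mathcal F_{1,2}$. In terms of the matrix units $E_{ij}$,

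$$
f_1=-\bar aE_{12},\quad \tilde f_1=-aE_{21},\quad f_2=-sbE_{21},\quad \tilde f_2=-s\bar bE_{12}.
$$

For one helicity of the emitted gluon, $f_3=0$ and $\tilde f_3=\sqrt2\,x\,(-\bar u,1)^T(1,\bar u)$, so that $\hat\ell\tilde f_3=0$. The other helicity gives the complex-conjugate current.

Six terms of Eq. (8) remain. With $r_1=k_2-\ell$, $r_2=k_1-\ell$, $r_3=k_1+k_2$, and the abbreviations

$$
v=k+q-u=p-zu,\qquad W=s-(k+q)\bar u,
$$

they add up to

$$
\frac{\hat{\mathcal J}}{\sqrt2\,sx}=\begin{pmatrix}\bar ab(\bar k-\bar u)+\bar a\bar b(k-l)\\ \bar ab(s-q\bar u)-ab(\bar q-\bar l)\bar u\end{pmatrix}(1,\bar u)+\bar a\bar b\,WE_{12}+ab\,\bar v\bar u\,E_{21}. \tag{9}
$$

Write $\hat{\mathcal J}=\sqrt2\,sx\,\bar ab\,\hat J$. Using $a^2\bar k=k$, $\bar b^2q=\bar q$, and $P^-=s-x|u|^2$, the entries of $\hat J$ are

$$
\begin{aligned}
J_{11}&=\bar k-\bar q-\bar u+\bar b^2p, & J_{12}&=(\bar k-\bar q-\bar u)\bar u+\bar b^2P^-,\\
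J_{21}&=s+(k-q)\bar u-a^2z\bar u^2,\quad & J_{22}&=[s+(k-q)\bar u-a^2\bar p\bar u]\,\bar u.
\end{aligned} \tag{10}
$$

For light-front polarization vectors of the pair, $\epsilon^*\cdot J$ equals $h_\pm/(\sqrt2z)$ and $h_0/z$ up to phases, where

$$
h_+=zJ_{21}-pJ_{11},\quad h_-=zJ_{12}-\bar pJ_{11},\quad h_0=MJ_{11}-zP\cdot J/M.
$$

The mass-shell condition reads $zs=M^2+|p|^2+zx|u|^2$, or equivalently $zW=M^2+p\bar v$. Equation (10) also gives

$$
2P\cdot J=P^-J_{11}+zJ_{22}-\bar pJ_{21}-pJ_{12}=-2(\bar qW+k\bar u\bar v).
$$

Substituting, we obtain

$$
\begin{aligned}
h_+&=M^2+t_1+t_2-\bar b^2(p-q)^2-a^2(z\bar u-\bar k)^2,\\
h_-&=\bar b^2(M^2+t_2)-(\bar u-\bar k)^2,\\
h_0&=M(\bar k-\bar u+\bar b^2p)+\bar v\,(\bar qp+zk\bar u)/M.
\end{aligned} \tag{11}
$$

The denominators are $2D_3=x(M^2+|v|^2)/z$ and $-2D_{1,2}=d_{1,2}$, with

$$
\begin{aligned}
d_1&=M^2+t_1+|p-k|^2+x(M^2+|p|^2)/z,\\
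d_2&=M^2+t_2+|p-q|^2+z|l|^2/x.
\end{aligned} \tag{12}
$$

We now collect the coupling $(4\pi\alpha_s)^3$, the color sum $5/18$, the color average $1/64$, the LDME factor $\langle\mathcal O({}^3S_1^{[1]})\rangle/18$, and the two gluon helicities. The result is

$$
H_\psi=\frac{320\pi^3\alpha_s^3M\langle\mathcal O({}^3S_1^{[1]})\rangle}{81}\,\frac{\mathcal N}{(M^2+|v|^2)^2\,d_1^2d_2^2},\qquad \mathcal N=\frac{|h_+|^2+|h_-|^2}2+|h_0|^2. \tag{13}
$$

The two terms of $\mathcal N$ describe transverse and longitudinal $J/\psi$ mesons, respectively.

Equation (13) passes three checks. First, for $t_1\to0$, averaging over the phase $a$ gives

$$
\langle\mathcal N\rangle=(M^2+t_2)\left[\frac{|M^2+p\bar v|^2}{M^2}+2z^2u_\perp^2\right]+z^2(1+x^2)|u|^4, \tag{14}
$$

where $u_\perp$ is the component of $u$ perpendicular to $q$. Multiplied out, $-M^2t_2x^4\langle\mathcal N\rangle/4$ agrees term by term with the polynomial in Eq. (2.39) of the arXiv version of Ref. [11].

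Second, if also $t_2\to0$, the phase average of $s^2x^2\mathcal N/z^2$ is $\frac12\sum_{w=\hat s,\hat t,\hat u}w^2(w-M^2)^2$, in terms of the Mandelstam variables. This reproduces the standard $gg\to J/\psi\,g$ result, Eq. (39) of Ref. [10], including its normalization.

Third, $\mathcal N/(M^2+|v|^2)^2$ must be invariant under exchange of the two Reggeons, which Eq. (11) does not show manifestly. For $M=1$, the point $(k,q,z,u)=(1,1+i,1/2,2i)$ gives $129/36$. Its image $(1+i,1,5/6,6i)$ gives $3225/900$. Both equal $43/12$.

We next prove that Eq. (4) is finite. Consider a bounded acceptance with $y\ge0$, so that $z\ge z_0=M/\sqrt S$. We assume only that, for momentum fractions above $z_0$, $|\Phi|$ is bounded by an integrable function of $t_1$ with bounded support. Below, $c$ denotes constants independent of $q$ and $z$.

Since $k$ and $p$ are bounded and $q=p-k+xu$, Eq. (11) implies $|h_\lambda|\le c(M^2+|u|^2)$. Since $v=p-zu$, we also have $M^2+|u|^2\le c(M^2+|v|^2)$. With $d_1\ge M^2$ and $B=M^2+t_2$, it follows that

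$$
H_\psi\le\frac{c}{(B+z_0|l|^2/x)^2},\qquad \int_0^{1-z_0}\frac{dx}{zx}\,H_\psi\le\frac c{B^2}\ln\left(1+\frac B{z_0|l|^2}\right). \tag{15}
$$

The integral of this logarithm over the accepted values of $p$ is bounded uniformly in $q$, because the singularity at $l=0$ is integrable and $B/|l|^2\to1$ at large $|q|$. Therefore

$$
\int d^2p\,|F_m(q;p,y)|\le\frac c{(M^2+|q|^2)^2} \tag{16}
$$

for $m=\psi$. The same bound holds for the LT states, for which the left-hand side is bounded and has bounded support.

By Eq. (5), $G(Y)$ is a positive self-adjoint operator on square-integrable functions of $q$, with norm $e^{\omega_0Y}$ and $\omega_0=4\bar\alpha_s\ln2$. Equation (16) thus makes Eq. (4) finite for all $m$ and $n$.

At fixed $l$, Eq. (15) gives $H_\psi=O(x^2)$ for $x\to0$, and Eq. (12) gives $H_\psi=O(z^2)$ for $z\to0$. The vertex therefore falls as $e^{-2|y_\ell-y|}$ in both directions. The unobserved gluon generates no further power of $Y$, and it does not overlap with the multi-Regge emissions contained in $G$ or $\Phi$. The matched prediction is consequently

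$$
d\sigma=d\sigma^{\rm PRA+BFKL}+d\sigma_{\rm NLT}+d\sigma_{\rm NNLT},\qquad d\sigma_{\rm NLT}=\sum_{n\in{\rm LT}}(d\sigma_{\psi n}+d\sigma_{n\psi}),\quad d\sigma_{\rm NNLT}=d\sigma_{\psi\psi}, \tag{17}
$$

where the first term is Eq. (3) of Ref. [5]. The new terms sum $\alpha_s^5(\alpha_sY)^j$ and $\alpha_s^6(\alpha_sY)^j$ for all $j\ge0$. They are absent at LO and need no matching subtraction.

Exchange of two Reggeons in the amplitude first contributes at order $\alpha_s^6$. For the NLT category, this is beyond LL accuracy, so Eq. (17) is complete there at leading power in $e^{-Y}$. For the NNLT category, it is the loop-induced mechanism of Refs. [12,15], which is of the same order as $d\sigma_{\psi\psi}$. At LL accuracy, that mechanism produces final states without the accompanying gluons and simply adds to Eq. (17). We do not resum it here.

The new terms persist at large transverse momentum. For $|p|\gg M$, the $1/M$ term of $h_0$ dominates. Since $d_{1,2}\ge|p|^2/2$, a logarithm arises only from $M\ll|v|\ll|p|$. There, $u\simeq k+q\simeq p/z$, and

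$$
|h_0|^2\simeq\frac{z^2|v|^2}{M^2}\,|t_1+t_2+2k\bar q|^2,\qquad d_{1,2}\simeq(2-z)t_{1,2}+zt_{2,1}.
$$

We use $d^2q=x^2d^2v/z^2$ and integrate against functions of $q$ that are smooth on the scale $|p|$. To logarithmic accuracy, this gives

$$
F_\psi\simeq\frac{20\pi\alpha_s^3\langle\mathcal O({}^3S_1^{[1]})\rangle}{81M}\ln\frac{|p|^2}{M^2}\int_{x_\psi}^1 dz\,\frac{1-z}z\int\frac{d^2k}\pi\,\Phi\;\delta^{(2)}\!\left(k+q-\frac pz\right)\frac{|t_1+t_2+2k\bar q|^2}{d_1^2d_2^2}. \tag{18}
$$

The singlet impact factor thus has the same power behavior as the ${}^1S_0^{[8]}$ one, is logarithmically enhanced, and yields longitudinal mesons. This is the PRA counterpart of the heavy-quark-pair fragmentation known from collinear factorization [16].

The three categories are not independent. Take $pp$ collisions with a mirror acceptance: one meson has $(p,y)$ in a bounded region $\Omega$ with $y>0$, and the other has $(-p,-y)\in\Omega$. Define

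$$
g_m=\int_\Omega dy\,d^2p\;G(y)F_m(\,\cdot\,;p,y),\qquad g_0=\sum_{m\in\rm LT}g_m.
$$

Since $G(y_1-y_2)=G(y_1)G(-y_2)$, Eq. (4) becomes a scalar product, $\sigma_{mn}=(2/\pi^2)\langle g_m,g_n\rangle$. The resummed LT, NLT, and NNLT cross sections are then $2/\pi^2$ times $\|g_0\|^2$, $2\langle g_0,g_\psi\rangle$, and $\|g_\psi\|^2$. Their sum $\sigma$ is non-negative whatever the signs of the LDMEs. The Cauchy-Schwarz inequality gives

$$
\sigma_{\rm NNLT}\ge\frac{\sigma_{\rm NLT}^2}{4\sigma_{\rm LT}},\qquad \sigma_{\rm LT}\left(1+\frac{\sigma_{\rm NLT}}{2\sigma_{\rm LT}}\right)^2\le\sigma\le\left(\sqrt{\sigma_{\rm LT}}+\sqrt{\sigma_{\rm NNLT}}\right)^2. \tag{19}
$$

These bounds hold for any $\Phi$ admitted above and any LDMEs.

They are asymptotically sharp for positive $\Phi$ and LDMEs. Shift $\Omega$ by $y_0$ and rescale $\sqrt S$ by $e^{y_0}$, which leaves $x_\psi$ fixed and replaces $g_m$ by $G(y_0)g_m$. By Eq. (16), the transforms of $g_m$ in the basis of Eq. (5) are continuous in $\nu$. The unique maximum of $\chi$ is $\chi(0,\nu)=4\ln2-14\zeta(3)\nu^2+\dots$, so Laplace's method yields

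$$
\sigma_{mn}\simeq\frac{\tilde g_m\tilde g_n}{\pi^4}\,e^{2\omega_0y_0}\sqrt{\frac{\pi}{28\zeta(3)\bar\alpha_sy_0}},\qquad \tilde g_m=\int\frac{d^2q}{|q|}\,g_m(q), \tag{20}
$$

for $y_0\to\infty$. All three categories grow at the same rate, in the ratios $1:2\rho:\rho^2$ with $\rho=\tilde g_\psi/\tilde g_0$. This saturates Eq. (19).

The highest CMS bin is not a mirror acceptance, so the numbers of Ref. [5] can serve only as an illustration. A ratio $\sigma_{\rm NLT}/\sigma_{\rm LT}=0.45$ would force $\sigma\ge1.5\,\sigma_{\rm LT}$. If resummation doubled the NLT term, as it can double the LO result [5], Eq. (19) would give $\sigma\ge2.1\,\sigma_{\rm LT}$.

We finally turn to the double $P$-wave pole, which comes from soft gluons connecting the two pairs [9]. Let pair $i$ have four-velocity $V_i$, and let its constituents have four-velocities $V_i\pm w_i$. Let $|A\rangle$ be the Born amplitude, expanded to first order in each $w_i$. Let $\mathcal P$ be the orthogonal projector onto the chosen double $P$-wave Fock state.

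Define $\gamma(\beta)=\beta\coth\beta$, and let $L=\int d\omega/\omega$ be the divergent integral over the soft-gluon energy. For outgoing heavy partons $I$ and $J$ with cusp angle $\beta$, the standard soft factors [17] are as follows:

- Real emission contributes $-(\alpha_s/\pi)L\,\gamma(\beta)\,\mathbf T_I\cdot\mathbf T_J$ for each ordered pair, with one color generator on each side of $\mathcal P$.
- The one-loop amplitude contains $(\alpha_s/\pi)L\,[\gamma(\beta)-i\pi\coth\beta]\,\mathbf T_I\cdot\mathbf T_J$ for each unordered pair.

To first order in $w_i$, a pair couples either through its total charge $\mathbf T_c+\mathbf T_{\bar c}$ or through the dipole operator $\boldsymbol\Delta_i^j=w_i^j(\mathbf T_c-\mathbf T_{\bar c})$, which turns an $S$ wave into a $P$ wave. The total charge commutes with $\mathcal P$ and with the operators of the other pair. Every term containing it therefore cancels between real and virtual corrections. The $i\pi$ terms multiply imaginary parts of spin- and color-summed products of tree amplitudes, which vanish. Only the dipole-dipole terms remain.

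From now on, $\cosh\beta=V_1\cdot V_2$. Choose the third axis of both rest frames along the boost that connects them. The transverse components of $w_{1,2}$ shift $\cosh\beta$ by $-w_{1\perp}\cdot w_{2\perp}$, and the longitudinal ones shift $\beta$ by $w_2^3-w_1^3$. The pole is thus

$$
\delta\sigma=\frac{2\alpha_s}\pi L\sum_{j=1}^3\gamma_j\,\mathrm{Re}\left[\langle\boldsymbol\Delta_2^jA|\mathcal P|\boldsymbol\Delta_1^jA\rangle-\langle A|\mathcal P|\boldsymbol\Delta_1^j\cdot\boldsymbol\Delta_2^jA\rangle\right], \tag{21}
$$

$$
\gamma_1=\gamma_2=\frac{d\gamma}{d\cosh\beta}=\frac{\sinh\beta\cosh\beta-\beta}{\sinh^3\beta},\qquad \gamma_3=\frac{d^2\gamma}{d\beta^2}=\frac{2(\beta\coth\beta-1)}{\sinh^2\beta}.
$$

This kernel agrees with Eq. (8) of Ref. [9]. What we add is a uniform bound on it.

Both $\gamma_3\ge0$ and $\gamma_1\le1/\cosh\beta$ are equivalent to $\tanh\beta\le\beta$. Moreover,

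$$
(\gamma_1-\gamma_3)\sinh^3\beta=\sum_{n\ge2}\frac{4^n-4n}{(2n+1)!}\,\beta^{2n+1}\ge0.
$$

Hence $0\le\gamma_j\le1/\cosh\beta=2M^2/(m_{\psi\psi}^2-2M^2)$, where $m_{\psi\psi}$ is the invariant mass of the two pairs.

Introduce the Born-level quantities

$$
N_0=\|\mathcal PA\|^2,\qquad N_i=\sum_j\|\mathcal P\boldsymbol\Delta_i^jA\|^2,\qquad \sqrt{N_{12}}=\sum_j\|\mathcal P\boldsymbol\Delta_1^j\cdot\boldsymbol\Delta_2^jA\|.
$$

They are built from the double $P$-wave, mixed $S$- and $P$-wave, and double $S$-wave amplitudes, respectively. Applying the Cauchy-Schwarz inequality to Eq. (21), we find at every phase-space point

$$
|\delta\sigma|\le\frac{2\alpha_s}{3\pi}|L|\;\frac{3M^2}{m_{\psi\psi}^2-2M^2}\left(N_1+N_2+2\sqrt{N_0N_{12}}\right). \tag{22}
$$

For comparison, the ordinary $P$-wave pole, which is absorbed into the LDMEs, follows from $\gamma_j(0)=2/3$ and equals $(2\alpha_s/3\pi)L(N_1+N_2)$. The additional kinematic factor in Eq. (22) is below 1.8% for $M=3$ GeV and $m_{\psi\psi}>40$ GeV, the region where Ref. [5] falls short of the ATLAS data.

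At fixed transverse momenta, none of the $N$'s grows faster with $|Y|$ than the LT Born terms. The nonfactorizable pole is therefore suppressed by at least $e^{-|Y|}$ and is absent at leading power. An analogous suppression is known in exclusive double-quarkonium production [18]. Equation (22) bounds the coefficient of the NLO pole; it does not determine the matrix elements of the new operators proposed in Ref. [9].

To summarize, we have extended the LL resummation of double prompt $J/\psi$ hadroproduction in the PRA from one category of channels to all three. Equations (3), (4), and (11)–(13) give the NLT contribution and the single-Reeggeon NNLT contribution explicitly, with full dependence on the charm mass, the virtualities, and the polarization of the singlet meson. These contributions are finite, grow with $|Y|$ at the same rate as the LT one, and obey Eq. (19). The double $P$-wave pole is power suppressed in the region used to extract DPS. We have not evaluated Eq. (17) numerically, so we make no claim about how much of the excess in the data remains. That evaluation and the inclusion of the two-Reggeon NNLT term are the steps still needed for an LL extraction of the DPS contribution.

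---

[1] G. T. Bodwin, E. Braaten, and G. P. Lepage, Phys. Rev. D **51**, 1125 (1995).

[2] CMS Collaboration, J. High Energy Phys. 09 (2014) 094; ATLAS Collaboration, Eur. Phys. J. C **77**, 76 (2017).

[3] Z.-G. He and B. A. Kniehl, Phys. Rev. Lett. **115**, 022002 (2015).

[4] L.-P. Sun, H. Han, and K.-T. Chao, Phys. Rev. D **94**, 074033 (2016); Z.-G. He, X.-B. Jin, and B. A. Kniehl, arXiv:2505.04357.

[5] Z.-G. He, B. A. Kniehl, M. A. Nefedov, and V. A. Saleev, Phys. Rev. Lett. **123**, 162002 (2019), arXiv:1906.08979.

[6] L. N. Lipatov, Nucl. Phys. **B452**, 369 (1995).

[7] E. A. Kuraev, L. N. Lipatov, and V. S. Fadin, Sov. Phys. JETP **44**, 443 (1976); I. I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. **28**, 822 (1978).

[8] M. Fucilla, J.-P. Lansberg, M. Nefedov, L. Szymanowski, and S. Wallon, J. High Energy Phys. 05 (2026) 164, arXiv:2601.04142.

[9] Z.-G. He, B. A. Kniehl, and X.-P. Wang, Phys. Rev. Lett. **121**, 172001 (2018), arXiv:1809.07993.

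[10] B. A. Kniehl, D. V. Vasin, and V. A. Saleev, Phys. Rev. D **73**, 074022 (2006), arXiv:hep-ph/0602179.

[11] R. Boussarie, B. Ducloué, L. Szymanowski, and S. Wallon, Phys. Rev. D **97**, 014008 (2018), arXiv:1709.01380.

[12] S. P. Baranov, A. M. Snigirev, N. P. Zotov, A. Szczurek, and W. Schäfer, Phys. Rev. D **87**, 034035 (2013).

[13] A. H. Mueller and H. Navelet, Nucl. Phys. **B282**, 727 (1987).

[14] See, e.g., G. S. Adkins, arXiv:hep-ph/0506213.

[15] J.-P. Lansberg, H.-S. Shao, N. Yamanaka, and Y.-J. Zhang, arXiv:1906.10049.

[16] Z.-B. Kang, Y.-Q. Ma, J.-W. Qiu, and G. Sterman, Phys. Rev. D **90**, 034006 (2014).

[17] S. Catani, S. Dittmaier, and Z. Trócsányi, Phys. Lett. B **500**, 149 (2001).

[18] G. T. Bodwin, X. Garcia i Tormo, and J. Lee, Phys. Rev. Lett. **101**, 102002 (2008).
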